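\documentclass[a4paper, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}

\newcommand{\F}{\mathbf{F}_{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Span}[1]{\left\langle #1 \right\rangle}
\newcommand{\Set}[1]{\left\{ #1 \right\}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Vc}{\mathcal{V}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hol}{Hol}
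\DeclareMathOperator{\NHol}{NHol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}


\title[Prescribed multiple holomorphs]
      {Finite $p$-Groups of Class Two with\\ a Prescribed Multiple Holomorph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group, and let $T(G)$ be the quotient of the
multiple holomorph of $G$ by the holomorph. Caranti proved that $T(G)$
has an element of order $p-1$ when $G$ is a $p$-group of class two,
with $p$ odd. Caranti and Tsang proved that every finite group embeds
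in such a $T(G)$.

We determine, for every odd prime $p$, all the groups that are
isomorphic to $T(G)$ for some finite $p$-group $G$ of class two and
exponent $p$. They are the semidirect products $M \rtimes Q$, where
$Q$ is any finite group with a central subgroup $\F^{*}$, and $M$ is any
finite $\F Q$-module, possibly zero, on which this subgroup acts by
scalar multiplication. In particular $H \times \F^{*}$ occurs for
every finite group $H$, and every finite group with a centre of even
order is $T(G)$ for a $3$-group $G$.

We also determine the groups $T(G)/O_{p}(T(G))$, as $G$ ranges over
all finite $p$-groups of class two, and, for $p = 3$, over all
non-abelian finite $3$-groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group, and let $\rho(G)$ be the group of right
translations of $G$, regarded as a subgroup of the symmetric group
$S(G)$ on the set $G$. Taking normalizers twice, one obtains the
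\emph{holomorph} and the \emph{multiple holomorph} of $G$,
\begin{equation*}
  \Hol(G) = N_{S(G)}(\rho(G)) = \Aut(G) \rho(G),
  \qquad
  \NHol(G) = N_{S(G)}(\Hol(G)).
\end{equation*}
The interest of the quotient
\begin{equation*}
  T(G) = \NHol(G) / \Hol(G)
\end{equation*}
goes back to G.A.~Miller~\cite{Miller}: it permutes regularly those
normal regular subgroups of $\Hol(G)$ that are isomorphic to $G$.

For many classical families $T(G)$ is an elementary abelian
$2$-group. This holds for abelian groups~\cite{Miller, Mills}, for
dihedral and generalized quaternion groups~\cite{Kohl}, for centreless
perfect groups~\cite{perfect}, and for groups of squarefree
order~\cite{squarefree}.

A.~Caranti~\cite{class2} found that $p$-groups $G$ of class two, for
$p$ an odd prime, behave differently. Here $T(G)$ always has an element
of order $p-1$. It can be cyclic of that order, it can be $\AGL(1,p)$,
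and it can contain a large elementary abelian $p$-subgroup. Caranti and
C.~Tsang~\cite{large} then computed $T(G)$ for a family of special
groups of order $p^{n + \binom{n}{2}}$. The result is an extension of a
$p$-group by $\GL(n,p) \times \GL(\binom{n}{2} - n, p)$, and so every
finite group is a \emph{subgroup} of some $T(G)$. In the opposite
direction, groups of exponent $p^{2}$ with $\Size{T(G)} = p-1$ were
given in small rank in~\cite{small}, and recently in unbounded rank,
for $p \ge 7$, in~\cite{smallII}.

These results do not say which groups are \emph{isomorphic} to some
$T(G)$. Questions of this kind have been settled for related
constructions. Every finite group is the group induced by $\Aut(G)$ on
$G/Z(G)$, for a $p$-group $G$ of class two~\cite{HL}, and every finite
group is the quotient $N_{\Sym(n)}(H)/H$, for some $n$ and some
permutation group $H$ of degree $n$~\cite{ET}.

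In this paper we settle the question for $p$-groups of class two and
exponent $p$, for every odd prime $p$. Our main result
(Theorem~\ref{thm:main}) is that a finite group is isomorphic to $T(G)$
for such a $G$ if and only if it has the form
\begin{equation*}
  M \rtimes Q,
\end{equation*}
where $Q$ is a finite group with a central subgroup identified with
$\F^{*}$, and $M$ is a finite $\F Q$-module, possibly zero, on which
this subgroup acts by scalar multiplication. Nothing else is required
of $Q$ or of $M$.

Thus for every finite group $H$ there is a $G$ with
$T(G) \cong H \times \F^{*}$. This turns the embedding theorem
of~\cite{large} into an exact realization, up to the cyclic subgroup
of order $p-1$ that is known to be present. Taking $p = 3$, we find
that every finite group with a centre of even order is a $T(G)$
(Corollary~\ref{cor:examples}).

In Section~\ref{sec:linear} we express $T(G)$ in terms of the
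commutator map of $G$ (Proposition~\ref{prop:linear}), and deduce that
the condition above is necessary. This step adapts the method of
bilinear maps of~\cite{class2, large, small}. The converse is the main
part of the paper. In Section~\ref{sec:rigid} we build from $Q$ and $M$
a family of subspaces of a vector space, whose stabilizer is known and
is self-normalizing (Proposition~\ref{prop:rigid}). In
Section~\ref{sec:computing} we attach a group of order $p^{7}$ to each
subspace, and compute $T(G)$ for the resulting central product.

In Section~\ref{sec:powers} we show that, for any finite $p$-group $G$,
the power maps that normalize $\Hol(G)$ are central in
$T(G)/O_{p}(T(G))$. Together with the main result, this determines the
possible groups $T(G)/O_{p}(T(G))$ for $G$ of class two and arbitrary
exponent, and for $G$ an arbitrary non-abelian $3$-group
(Theorem~\ref{thm:quotient}). We do not determine the possibilities for
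$O_{p}(T(G))$ in this generality.

Section~\ref{sec:prelim} fixes the notation and states the results we
quote. Section~\ref{sec:examples} contains the consequences just
mentioned.

\section{Preliminaries}
\label{sec:prelim}

All groups and vector spaces are finite, and vector spaces are over
$\F$. The prime $p$ is odd, except in
Proposition~\ref{prop:central}. Maps are composed from left to right,
and linear maps are written on the right of their arguments. Groups of
class two are understood to be non-abelian.

Let $\Theta$ be the stabilizer in $\NHol(G)$ of the identity element of
$G$. Since $\Hol(G)$ is transitive, with point stabilizer $\Aut(G)$, we
have
\begin{equation*}
  T(G) \cong \Theta / \Aut(G).
\end{equation*}

The following is part of~\cite[Theorem~5.2]{perfect}.

\begin{theorem}\label{thm:gamma}
  Let $N$ be a normal regular subgroup of $\Hol(G)$. Then
  $N = \Set{ \gamma(g) \rho(g) : g \in G }$, for a map
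  $\gamma : G \to \Aut(G)$ such that
  \begin{equation*}
    \gamma(g h) = \gamma(h) \gamma(g),
    \qquad
    \gamma(g^{\delta}) = \delta^{-1} \gamma(g) \delta
  \end{equation*}
  for all $g, h \in G$ and $\delta \in \Aut(G)$.
\end{theorem}

Inversion always lies in $\Theta$, and it has order two in $T(G)$ when
$G$ is non-abelian. In class two there is the following stronger
statement~\cite[Section~3]{class2}.

\begin{proposition}\label{prop:powers}
  Let $G$ be a $p$-group of class two, and $p^{r} = \exp(G/Z(G))$.

  The maps $x \mapsto x^{d}$, for $d$ coprime to $p$, lie in $\Theta$,
  and their images form a cyclic subgroup of $T(G)$ of order
  $(p-1) p^{r-1}$.
\end{proposition}

We use the Baer correspondence~\cite{Baer}. The $p$-groups of class two
are exactly the groups obtained from the Lie rings $L$ of class two and
$p$-power order by means of the product
\begin{equation*}
  x * y = x + y + \tfrac{1}{2} [x, y].
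\end{equation*}
The group and the Lie ring have the same automorphisms, and powers in
the group are multiples in $L$.

Finally, we need Glauberman's lemma~\cite[Lemma~3.24]{Isaacs}, in the
following form.

\begin{lemma}\label{lemma:glauberman}
  Let a group act on a set. Let $\Pc$ be a transitive $p$-subgroup, and
  let $\theta$ be an element of order coprime to $p$ that normalizes
  $\Pc$.

  Then $\theta$ has a fixed point, and $C_{\Pc}(\theta)$ is transitive
  on the fixed points of $\theta$.
\end{lemma}

\section{Reduction to linear algebra}
\label{sec:linear}

Let $V \ne 0$ and $W$ be vector spaces, and let $b : V \times V \to W$
be an alternating bilinear map. Assume that the values of $b$ span $W$,
and that $b(v, V) \ne 0$ for $v \ne 0$. Let $C$ be an abelian
$p$-group, written additively. Then
\begin{equation*}
  L = V \oplus W \oplus C,
  \qquad
  [v + w + c, v' + w' + c'] = b(v, v'),
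\end{equation*}
is a Lie ring of class two, with derived subring $W$ and centre
$Z(L) = W \oplus C$. We identify $L/Z(L)$ with $V$. The corresponding
group is $G = G(b) \times C$, where $G(b)$ is a special $p$-group of
exponent $p$. Every $p$-group of class two and exponent $p$ arises in
this way, with $p C = 0$.

The group $\GL(V) \times \GL(W)$ acts on the bilinear maps
$\Delta : V \times V \to W$ by
\begin{equation*}
  \Delta^{(\alpha, \beta)}(u, v)
  =
  \Delta(u \alpha^{-1}, v \alpha^{-1}) \beta.
\end{equation*}
Let $\Gamma$ be the stabilizer of $b$, let $\Nc$ be the normalizer of
$\Gamma$ in $\GL(V) \times \GL(W)$, and let $\Df$ be the space of the
\emph{symmetric} bilinear maps fixed by $\Gamma$. Then $\Df$ is a
module for $\Nc/\Gamma$. We regard its elements also as maps
$L \times L \to W$.

\begin{proposition}\label{prop:linear}
  Suppose that $p C = 0$, or that $\Gamma$ fixes no non-zero vector of
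  $W$. Then
  \begin{equation*}
    T(G(b) \times C) \cong \Df \rtimes (\Nc / \Gamma).
  \end{equation*}
\end{proposition}

\begin{remark}
  The splitting off of the symmetric maps, the permutations
  $\theta_{\Delta}$ used below, and the homomorphism to $\Nc/\Gamma$
  are due to Caranti and Tsang; see~\cite[Sections~3 and~4]{large}
  and~\cite[Section~2]{small}. They assume $G' = Z(G)$ and a condition
  on $\Aut(G)$. We give a proof because we need to do without these
  assumptions, and to know that the whole of $\Nc/\Gamma$ occurs.
\end{remark}

The group $\Aut(L)$ consists of the additive automorphisms of $L$ that
preserve $W$ and $Z(L)$, and induce an element of $\Gamma$ on
$(V, W)$. In particular it contains
\begin{itemize}
\item the map $\eta$ which is $-1$ on $V$ and $1$ on $W \oplus C$,
\item the map $\kappa$ which is $1$ on $V \oplus W$ and $-1$ on $C$,
\item the maps $1 + g$, for $g \in \Hom(L/Z(L), Z(L))$, which commute
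  with each other,
\item the maps $1 + g$, for $g \in \Hom(L/(W + pL), W)$.
\end{itemize}
The right translation by $y$ in $G$ is the automorphism
$x \mapsto x + \frac{1}{2}[x, y]$, followed by the additive translation
$\tau(y) : x \mapsto x + y$. Hence
\begin{equation*}
  \Hol(G) = \Aut(L) \tau(L),
\end{equation*}
and $\tau(L)$ is an abelian normal regular subgroup of $\Hol(G)$.

\begin{lemma}\label{lemma:abelian}
  Under the hypothesis of Proposition~\ref{prop:linear}, every abelian
  normal regular subgroup $N$ of $\Hol(G)$ is equal to
  \begin{equation*}
    N_{\Delta} = \Set{ x \mapsto x + y + \Delta(x, y) : y \in L }
  \end{equation*}
  for some $\Delta \in \Df$.
\end{lemma}

\begin{proof}
  Let $\gamma$ be as in Theorem~\ref{thm:gamma}. An automorphism
  centralizes $\gamma(y)$ if it fixes $y$, and inverts $\gamma(y)$ if
  it maps $y$ to $-y$. In the second case, since $\gamma(y)$ has odd
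  order, $\gamma(y)$ is trivial on every characteristic section of $L$
  on which the automorphism acts as a scalar.

  Let $v \in V$. As $\eta$ inverts $\gamma(v)$, the latter is trivial
  on $L/Z(L)$ and on $Z(L)$. Thus $\gamma(v) = 1 + f_{v}$, with
  $f_{v} \in \Hom(L/Z(L), Z(L))$. As $\kappa$ centralizes $\gamma(v)$,
  the image of $f_{v}$ lies in $W$.

  Let $z \in Z(L)$ with $p z = 0$. Choose $0 \ne v \in V$, and
  $g \in \Hom(L/Z(L), Z(L))$ with $v g = z$. Since $1 + g$ commutes
  with $\gamma(v)$, we get $\gamma(v * z) = \gamma(v + z) = \gamma(v)$,
  so that $\gamma(z) = 1$. This shows that $\gamma$ is trivial on $W$,
  and on all of $Z(L)$ if $p C = 0$.

  Suppose instead that $\Gamma$ fixes no non-zero vector of $W$, and
  let $c \in C$. As $\kappa$ inverts $\gamma(c)$, the latter is trivial
  on $L/Z(L)$, on $Z(L)/W$ and on $W$. It commutes with $\eta$, so it
  preserves $V$, and is trivial on $V$ too. For $c' \in C$ write
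  $c' \gamma(c) = c' + w$, with $w \in W$. An element of $\Gamma$,
  extended by the identity on $C$, commutes with $\gamma(c)$, and
  therefore fixes $w$. Hence $w = 0$, and $\gamma(c) = 1$.

  In both cases $\gamma$ is trivial on $Z(L)$. It follows from the two
  identities of Theorem~\ref{thm:gamma} that $(u, v) \mapsto u f_{v}$
  is a bilinear map $V \times V \to W$ fixed by $\Gamma$. So is
  $\Delta(u, v) = u f_{v} + \frac{1}{2} b(u, v)$, and
  $\gamma(y) \rho(y)$ is the map $x \mapsto x + y + \Delta(x, y)$.
  Since $N$ is abelian, $\Delta$ is symmetric.
\end{proof}

\begin{lemma}\label{lemma:additive}
  Let $\Theta_{1}$ be the normalizer of $\Aut(L)$ in the automorphism
  group of the additive group of $L$.

  Then $\Theta_{1}$ preserves $W$ and $Z(L)$, and its action on
  $(V, W)$ induces an isomorphism
  $\Theta_{1}/\Aut(L) \cong \Nc/\Gamma$.
\end{lemma}

\begin{proof}
  Let $\nu \in \Theta_{1}$. The subgroups $W \nu$ and $Z(L) \nu$ are
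  invariant under $\Aut(L)$.

  If $W \nu$ had an element outside $W + pL$, the maps $1 + g$ with
  $g \in \Hom(L/(W + pL), W)$ would show that $W \nu$ properly contains
  $W$. This is impossible, so $W \nu \le W \oplus pC$. If
  $x = w + c \in W \nu$, with $w \in W$ and $c \in pC$, then
  $2c = x - x \kappa$ lies in $W \nu \cap pL = (W \cap pL) \nu = 0$.
  Hence $W \nu = W$.

  Suppose that $Z(L) \nu$ contains $x = v + z$, with $0 \ne v \in V$
  and $z \in Z(L)$. Then it contains $x - x \eta = 2v$. It also
  contains $v g$ for all $g \in \Hom(L/Z(L), Z(L))$, and thus every
  element of order $p$ of $Z(L)$. So it has more elements of order $p$
  than $Z(L)$, a contradiction.

  Finally, the group of the additive automorphisms that preserve $W$
  and $Z(L)$ maps onto $\GL(V) \times \GL(W)$, and $\Aut(L)$ is the
  preimage of $\Gamma$. Thus $\Theta_{1}$ is the preimage of $\Nc$.
\end{proof}

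\begin{proof}[Proof of Proposition~\ref{prop:linear}]
  For $\Delta \in \Df$ consider the map
  \begin{equation*}
    \theta_{\Delta} : x \mapsto x + \tfrac{1}{2} \Delta(x, x)
  \end{equation*}
  on $L$. We have
  $\theta_{\Delta} \theta_{\Delta'} = \theta_{\Delta + \Delta'}$, so
  these maps form a group of permutations isomorphic to $\Df$, which
  commutes with $\Aut(L)$. The identity
  \begin{equation}\label{eq:theta}
    (x + y)^{\theta_{\Delta}}
    =
    x^{\theta_{\Delta}} + y^{\theta_{\Delta}}
    + \Delta(x^{\theta_{\Delta}}, y^{\theta_{\Delta}})
  \end{equation}
  shows that $\theta_{\Delta}$ conjugates $\tau(L)$ to $N_{\Delta}$.
  Since $x \mapsto x + \Delta(x, y)$ lies in $\Aut(L)$, we have
  $N_{\Delta} \le \Hol(G)$. Therefore $\theta_{\Delta} \in \Theta$.
  Also $\Theta_{1} \le \Theta$, as $\Theta_{1}$ normalizes $\tau(L)$
  and $\Aut(L)$.

  Let $\theta \in \Theta$. By Lemma~\ref{lemma:abelian},
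  $\tau(L)^{\theta} = N_{\Delta}$ for some $\Delta \in \Df$. Then
  $\theta \theta_{\Delta}^{-1}$ fixes $0$ and normalizes $\tau(L)$, so
  it is additive. It lies in $\Theta$, and hence in $\Theta_{1}$.

  By~\eqref{eq:theta}, $\theta_{\Delta}$ is additive only for
  $\Delta = 0$. If $\nu \in \Theta_{1}$ induces
  $(\alpha, \beta) \in \Nc$, then $\nu^{-1} \theta_{\Delta} \nu$ is the
  map associated to $\Delta^{(\alpha, \beta)}$. Hence
  $\Theta \cong \Df \rtimes \Theta_{1}$, and we conclude by
  Lemma~\ref{lemma:additive}.
\end{proof}

\begin{definition}
  An \emph{admissible pair} $(Q, M)$ consists of a finite group $Q$,
  with a central subgroup $Z$ identified with $\F^{*}$, and a finite
  $\F Q$-module $M$, possibly zero, on which each $z \in Z$ acts as
  multiplication by $z$.
\end{definition}

For $d \in \F^{*}$, the pair of scalars $(d^{-1}, d^{-1})$ is central
in $\Nc$, and multiplies every bilinear map by $d$. In particular it
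lies in $\Gamma$ only for $d = 1$. So $(\Nc/\Gamma, \Df)$ is an
admissible pair, and we have proved

\begin{corollary}\label{cor:necessary}
  If $G$ is a $p$-group of class two and exponent $p$, then
  $T(G) \cong M \rtimes Q$ for an admissible pair $(Q, M)$.
\end{corollary}

\section{Power maps}
\label{sec:powers}

For arbitrary $p$-groups, part of Corollary~\ref{cor:necessary}
survives.

\begin{proposition}\label{prop:central}
  Let $p$ be any prime, and let $G$ be a finite $p$-group. Suppose that
  the map $\pi : x \mapsto x^{d}$ lies in $\Theta$, for some $d$
  coprime to $p$.

  Then the image of $\pi$ in $T(G)/O_{p}(T(G))$ is central.
\end{proposition}

\begin{proof}
  The group $\Pc = O_{p}(\Hol(G))$ contains $\rho(G)$, and is normal in
  $\NHol(G)$. Let $\Pc = \Pc_{1} \ge \Pc_{2} \ge \cdots$ be its lower
  central series, and let $G_{k}$ be the orbit of the identity under
  $\Pc_{k}$. The orbits of $\Pc_{k}$ are permuted by $\NHol(G)$, and in
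  particular by $\rho(G)$. Hence $G_{k}$ is a subgroup, and the orbits
  are its right cosets. Moreover $G_{k}$ is invariant under $\Theta$,
  and so is characteristic in $G$.

  Thus $\Theta$, $\Pc_{k}$ and $\rho(G_{k})$ act on the set
  $G_{k}/G_{k+1}$, and $\Pc_{k+1}$ acts trivially on it. Since
  $[\Pc_{k}, \Pc] = \Pc_{k+1}$, the group induced by $\Pc_{k}$ is
  abelian, and is centralized by the group induced by $\rho(G_{k})$.
  Both are transitive, and a transitive abelian group is regular and
  self-centralizing, so they coincide. It follows that $G_{k}/G_{k+1}$
  is abelian, and that $\Theta$ normalizes its group of translations.
  Therefore $\Theta$ acts on $G_{k}/G_{k+1}$ by automorphisms, and
  these commute with the action of $\pi$.

  We have shown that $[\pi, \Theta] \le \Theta_{0}$, where $\Theta_{0}$
  is the kernel of the action of $\Theta$ on all the $G_{k}/G_{k+1}$.
  It remains to see that $\Theta_{0}$ is a $p$-group.

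  Let $\theta \in \Theta_{0}$ have order coprime to $p$, and assume
  that $\theta$ fixes $G_{k+1}$ elementwise. Let $O$ be a coset of
  $G_{k+1}$ in $G_{k}$. It is a $\theta$-invariant orbit of
  $\Pc_{k+1}$, so it contains a fixed point of $\theta$, by
  Lemma~\ref{lemma:glauberman}. By the same lemma, some element of
  $C_{\Pc}(\theta)$ takes the identity to this point. That element maps
  $G_{k+1}$ onto $O$, so $\theta$ fixes $O$ elementwise. Hence $\theta$
  fixes $G_{k}$ elementwise, and descending induction gives
  $\theta = 1$.
\end{proof}

\section{A rigid family of subspaces}
\label{sec:rigid}

Fix an admissible pair $(Q, M)$, with central subgroup $Z = \F^{*}$.

\subsection{Two modules}

Let $Y$ be the space of $2 \times 2$ matrices of trace zero over $\F$.
The group $P = \PGL(2, p)$, which has trivial centre, acts faithfully
on $Y$ by conjugation. Thus no element of $P$ other than $1$ acts as a
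scalar. The module $Y$ is absolutely irreducible for $\PSL(2, p)$. Let
$Y^{-}$ be its twist by the character of order two of $P$. An
isomorphism $Y \to Y^{-}$ would be a scalar by Schur's lemma, so these
two irreducible $P$-modules are not isomorphic.

Let $X$ be the $Q$-module induced from the natural one-dimensional
$Z$-module $\Span{x_{0}}$. Then $x_{0}$ has trivial stabilizer in $Q$,
and $X$ is the direct sum of the lines $\Span{x_{0} q}$, for $q$ in a
transversal of $Z$. The group
\begin{equation*}
  \Sigma = P \times Q
\end{equation*}
acts faithfully on $Y^{-} \otimes X$. Let $D_{0}$ be the direct sum of
$\dim(Y^{-} \otimes X)$ copies of this module. A basis of
$Y^{-} \otimes X$ defines a vector $d_{0} \in D_{0}$ with trivial
stabilizer in $\Sigma$. Letting $P$ act trivially on $M$, we define the
$\Sigma$-modules
\begin{equation*}
  E = Y \otimes X,
  \qquad
  D = M \oplus D_{0} \oplus D_{0}.
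\end{equation*}
On both, $Z$ acts by scalar multiplication. Restricting to $P$, we see
that
\begin{equation}\label{eq:ED}
  \Hom_{\Sigma}(E, D) = 0,
  \qquad
  C_{E \oplus D}(P) = M.
\end{equation}

The space $E$ is the direct sum of the subspaces
$Y_{q} = Y \otimes x_{0} q$, one for each coset $Z q$. Let $\Ec$ be the
set of non-zero vectors in the union of the $Y_{q}$.

\begin{definition}
  A \emph{position} is a pair $\ell = (E_{\ell}, t_{\ell})$, where
  $E_{\ell}$ is a subspace of $E$ which is a complement to each
  $Y_{q}$, and $t_{\ell} : E \to D$ is a linear map vanishing on
  $E_{\ell}$.
\end{definition}

The subspaces $E_{\ell}$ are the kernels of the linear maps $E \to Y$
that are bijective on each $Y_{q}$. If such a map kills a vector with a
non-zero component in $Y_{q}$, we may change its sign on $Y_{q}$, and
obtain one that does not. Hence
\begin{equation}\label{eq:intersection}
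  \bigcap_{\ell} E_{\ell} = 0.
\end{equation}
A pair $(\beta_{1}, \beta_{2}) \in \GL(E) \times \GL(D)$ takes $\ell$
to the pair
$(E_{\ell} \beta_{1}, \beta_{1}^{-1} t_{\ell} \beta_{2})$. In this way
$\Sigma$ permutes the positions, and $Z$ fixes all of them.

\begin{lemma}\label{lemma:closed}
  Suppose that $(\beta_{1}, \beta_{2})$ takes every position to a
  position in the same $\Sigma$-orbit.

  Then $(\beta_{1}, \beta_{2})$ is induced by an element of $\Sigma$.
\end{lemma}

\begin{proof}
  Every line of $D$ is the image of some $t_{\ell}$, so $\beta_{2}$
  preserves the $\Sigma$-orbits on lines. As $\Sigma$ contains the
  scalars, $\beta_{2}$ preserves the $\Sigma$-orbits on vectors, and
  hence every submodule.

  Let $d_{1} = (0, d_{0}, 0)$ and $d_{2} = (0, 0, d_{0})$. Multiplying
  by an element of $\Sigma$, we may assume that $\beta_{2}$ fixes
  $d_{1}$. For $d \in M \oplus 0 \oplus D_{0}$ there is
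  $\sigma \in \Sigma$ with
  \begin{equation*}
    d_{1} + d \beta_{2} = (d_{1} + d) \beta_{2} = d_{1} \sigma + d \sigma.
  \end{equation*}
  Comparing components we get $d_{1} \sigma = d_{1}$, so $\sigma = 1$
  and $d \beta_{2} = d$. In particular $\beta_{2}$ fixes $d_{2}$.
  Exchanging the two copies of $D_{0}$, we obtain $\beta_{2} = 1$.

  Now let $t_{\ell}$ have image $\Span{d_{1}}$. The stabilizer of this
  line in $\Sigma$ is $Z$, so $(\beta_{1}, 1)$ fixes $\ell$, and the
  image of $\beta_{1} - 1$ lies in $\ker(t_{\ell})$. The intersection
  of these kernels, over all such $\ell$, is zero
  by~\eqref{eq:intersection}. Thus $\beta_{1} = 1$.
\end{proof}

\subsection{The space $W$}

Let $m > 8 \Size{\Ec}^{2}$ be an integer, large enough that we can
choose for each position $\ell$ an integer $m_{\ell}$ with
\begin{itemize}
\item $m \le m_{\ell} \le 2m$, and $p$ divides $m_{\ell}$,
\item $m_{\ell} = m_{\ell'}$ if and only if $\ell$ and $\ell'$ are in
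  the same $\Sigma$-orbit.
\end{itemize}
(Marking orbits by attached pieces of different sizes is an old idea,
going back to Frucht~\cite{Frucht}.) Note that
$\Size{\Ec} = (p^{3} - 1) \Size{Q : Z}$, so that $m > \Size{\Sigma}$
and $m > 8$.

Write $\bar{E}_{\ell} = E / E_{\ell}$, and regard $t_{\ell}$ also as a
map on $\bar{E}_{\ell}$. Let $\widehat{W}$ be the space of the triples
$(e, a, d)$, where $e \in E$, $d \in D$, and $a$ assigns to each
position $\ell$ a tuple $a_{\ell} \in \bar{E}_{\ell}^{\,m_{\ell}}$
whose entries have sum $e + E_{\ell}$. Let $\widehat{W}_{0}$ consist of
the triples
\begin{equation*}
  \Bigl( 0, a, - \sum_{\ell} y_{\ell} t_{\ell} \Bigr),
  \qquad
  a_{\ell} = (y_{\ell}, \dots, y_{\ell}),
  \quad
  y_{\ell} \in \bar{E}_{\ell}.
\end{equation*}
This is a subspace of $\widehat{W}$, because $p$ divides $m_{\ell}$. We
define
\begin{equation*}
  W = \widehat{W} / \widehat{W}_{0}.
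\end{equation*}
The map $d \mapsto (0, 0, d)$ identifies $D$ with a subspace of $W$. A
vector $w \in W$ has a well-defined component $w_{E} = e$, and for each
$\ell$ an \emph{$\ell$-component}, namely the class of $a_{\ell}$
modulo constant tuples. Since $m_{\ell} > 8$,
\begin{equation}\label{eq:sparse}
  \text{a class contains at most one tuple with $\le 4$ non-zero entries.}
\end{equation}

Let $I = \prod_{\ell} \Set{1, \dots, m_{\ell}}$, and
$\one = (1, \dots, 1) \in I$. For $e \in E$ and $i \in I$, let
$w(e, i)$ be the class of $(e, a, 0)$, where for each $\ell$ the tuple
$a_{\ell}$ has $e + E_{\ell}$ in place $i_{\ell}$, and zeros elsewhere.
Put
\begin{equation*}
  \Vc = \Set{ w(e, i) : e \in \Ec, \ i \in I }.
\end{equation*}
For $e \in \Ec$ all the $e + E_{\ell}$ are non-zero, so
by~\eqref{eq:sparse} the vector $w(e, i)$ determines both $e$ and $i$.

For $y \in \bar{E}_{\ell}$ and $j \ne k$, let $r_{\ell}(y; j, k)$ be
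the class of $(0, a, 0)$, where $a_{\ell}$ has $y$ in place $j$ and
$-y$ in place $k$, and all other entries of $a$ vanish. If $y \ne 0$ we
call this vector a \emph{root}. As $y$ varies, with $\ell$, $j$, $k$
fixed, we get a subspace, which we call a \emph{root space}. Since
$p$ divides $m_{\ell}$, we have
\begin{equation}\label{eq:sum}
  \sum_{j = 2}^{m_{\ell}} r_{\ell}(y; j, 1) = y t_{\ell} \in D.
\end{equation}
The span of $\Vc$ contains all the $w(e, i)$, hence all the roots, and
hence $D$, by~\eqref{eq:sum}. Therefore $\Vc$ spans $W$.

The group $A = \prod_{\ell} \Sym(m_{\ell})$ acts on $W$ by permuting
the entries of each tuple. The group $\Sigma$ acts on $E$ and $D$, and
carries $a_{\ell}$ to the position $\ell \sigma$, entry by entry, by
means of the map $\bar{E}_{\ell} \to \bar{E}_{\ell \sigma}$ induced by
$\sigma$. Both groups act on $I$ as well, with
$(i \sigma)_{\ell \sigma} = i_{\ell}$, and
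\begin{equation}\label{eq:action}
  w(e, i) g = w(e, i g),
  \qquad
  w(e, i) \sigma = w(e \sigma, i \sigma)
\end{equation}
for $g \in A$ and $\sigma \in \Sigma$. We obtain an action on $W$ of
\begin{equation*}
  \Lambda = A \rtimes \Sigma,
\end{equation*}
which preserves $\Vc$, and in which $Z$ acts by scalar multiplication.
The action is faithful, because $A$ is faithful on $I$ and trivial on
$D$, while $\Sigma$ is faithful on $D$.

Let $B$ be the stabilizer of $\one$ in $A$, and let
$A' = \prod_{\ell} \Alt(m_{\ell})$.

\begin{lemma}\label{lemma:fixed}
  We have
  \begin{equation*}
    C_{W}(B) = C_{W}(B \cap A') = w(E, \one) \oplus D,
    \qquad
    C_{W}(A') = D.
  \end{equation*}
  The first of these spaces is isomorphic to $E \oplus D$ as a
  $\Sigma$-module.
\end{lemma}

\begin{proof}
  Let $B \cap A'$ fix the class of $(e, a, d)$. An even permutation
  fixing $1$ changes $a_{\ell}$ by a constant tuple. This tuple has
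  first entry zero, so it is zero. Hence the entries of $a_{\ell}$ in
  the places $2, \dots, m_{\ell}$ are equal, and we may assume that
  they vanish, by adding an element of $\widehat{W}_{0}$. The class
  then lies in $w(e, \one) + D$. Conversely, $B$ fixes these vectors.

  If $A'$ fixes such a vector, then $e + E_{\ell} = 0$ for all $\ell$,
  by~\eqref{eq:sparse}, and so $e = 0$ by~\eqref{eq:intersection}. The
  last statement follows from~\eqref{eq:action}.
\end{proof}

\subsection{Rigidity}

The aim of this section is the following.

\begin{proposition}\label{prop:rigid}
  Let $\beta \in \GL(W)$.
  \begin{enumerate}
  \item\label{item:stab} If $\Vc \beta = \Vc$, then $\beta \in \Lambda$.
  \item\label{item:norm} If $\beta$ normalizes $\Lambda$, then
    $\beta \in \Lambda$.
  \end{enumerate}
\end{proposition}

In both cases we will show that $\beta$ normalizes $A'$, so we begin
with such maps. For a linear map $f : E \to D$, let
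$\beta_{f} \in \GL(W)$ be the map $w \mapsto w + w_{E} f$. It commutes
with $A$.

\begin{lemma}\label{lemma:normalizes}
  If $\beta \in \GL(W)$ normalizes $A'$, then
  $\beta \in \beta_{f} \Lambda$ for some $f$.
\end{lemma}

\begin{proof}
  Conjugation by $\beta$ permutes the simple factors of $A'$, say by
  $\ell \mapsto \ell'$. Then $m_{\ell'} = m_{\ell}$, so $\ell$ and
  $\ell'$ are in the same $\Sigma$-orbit. Every automorphism of
  $\Alt(m_{\ell})$ is induced by $\Sym(m_{\ell})$. Multiplying $\beta$
  by an element of $A$, we may therefore assume that it conjugates each
  even permutation at $\ell$ to the same permutation at $\ell'$.

  Now $\beta$ normalizes $B \cap A'$. By Lemma~\ref{lemma:fixed} there
  are $\beta_{1} \in \GL(E)$, $\beta_{2} \in \GL(D)$ and a linear map
  $f_{1} : E \to D$ such that
  \begin{equation*}
    w(e, \one) \beta = w(e \beta_{1}, \one) + e f_{1},
    \qquad
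    d \beta = d \beta_{2}
  \end{equation*}
  for $e \in E$ and $d \in D$. If $g$ is an even permutation at $\ell$
  that takes $1$ to $j \ne 1$, then
  $w(e, \one)(g - 1) = r_{\ell}(e + E_{\ell}; j, 1)$. Applying $\beta$
  we get
  \begin{equation*}
    r_{\ell}(e + E_{\ell}; j, 1) \beta
    =
    r_{\ell'}(e \beta_{1} + E_{\ell'}; j, 1).
  \end{equation*}
  This gives first $E_{\ell} \beta_{1} = E_{\ell'}$. Summing over $j$
  and using~\eqref{eq:sum}, it also gives
  $t_{\ell} \beta_{2} = \beta_{1} t_{\ell'}$. In other words,
  $(\beta_{1}, \beta_{2})$ takes $\ell$ to $\ell'$.

  By Lemma~\ref{lemma:closed}, $(\beta_{1}, \beta_{2})$ is induced by
  some $\sigma \in \Sigma$. Then $\beta \sigma^{-1}$ centralizes $A'$,
  and maps $w(e, \one)$ to $w(e, \one) + e f$, where
  $f = f_{1} \sigma^{-1}$. As $A'$ is transitive on $I$, it agrees with
  $\beta_{f}$ on all the $w(e, i)$, and these span $W$.
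\end{proof}

Next we recover the roots from $\Vc$, by counting.

\begin{lemma}\label{lemma:roots}
  A non-zero vector $w \in W$ is a root if and only if there are at
  least $\Size{I}/(2m)$ pairs $(v, v') \in \Vc \times \Vc$ with
  $w = v - v'$.
\end{lemma}

\begin{proof}
  Let $w = r_{\ell}(y; j, k)$ be a root, and choose $e \in \Ec$ with
  $e + E_{\ell} = y$. Then $w = w(e, i) - w(e, i')$ whenever
  $i_{\ell} = j$, $i'_{\ell} = k$, and $i, i'$ agree elsewhere. This
  gives $\Size{I}/m_{\ell} \ge \Size{I}/(2m)$ pairs.

  For the converse, fix $e, e' \in \Ec$, and consider the equation
  $w = w(e, i) - w(e', i')$ at a position $\ell$,
  using~\eqref{eq:sparse}. If the $\ell$-component of $w$ is zero, then
  $e - e' \in E_{\ell}$ and $i_{\ell} = i'_{\ell}$, so there are at
  most $m_{\ell}$ choices for $(i_{\ell}, i'_{\ell})$. If it is not
  zero, it determines the set $\Set{i_{\ell}, i'_{\ell}}$, so there are
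  at most two choices.

  Hence, if $w$ has a non-zero component at two or more positions, the
  number of pairs is at most
  $4 \Size{\Ec}^{2} \Size{I} / m^{2} < \Size{I}/(2m)$.

  Suppose finally that $w = w(e, i) - w(e', i')$ has a non-zero
  component at no more than one position. Each subspace $E_{\ell}$
  occurs in at least two positions, so $e - e'$ lies in all of them,
  and $e = e'$ by~\eqref{eq:intersection}. Then $i$ and $i'$ differ at
  exactly one position, and $w$ is a root.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
  \eqref{item:stab} By Lemma~\ref{lemma:roots}, $\beta$ permutes the
  roots. Two roots $r, r'$ lie in the same root space if and only if
  each of $r + r'$ and $r - r'$ is a root or zero. Indeed, if they lie
  in different root spaces, then either $r + r'$ has a non-zero
  component at two positions, or one of $r \pm r'$ has a component
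  represented by a tuple with three or four non-zero entries. Therefore
  $\beta$ permutes the root spaces.

  Let $s \in A$ be the transposition $(j\ k)$ at $\ell$, and let
  $R_{s}$ be the root space defined by $\ell, j, k$. It follows
  from~\eqref{eq:sparse} that
  \begin{equation*}
    (v + R_{s}) \cap \Vc = \Set{v, v s}
    \qquad
    \text{for all $v \in \Vc$}.
  \end{equation*}
  So if $R_{s} \beta = R_{s'}$, then $v s \beta = v \beta s'$ for all
  $v \in \Vc$, that is, $\beta^{-1} s \beta = s'$. Thus $\beta$
  normalizes $A$, and hence $A'$.

  By Lemma~\ref{lemma:normalizes} we may assume $\beta = \beta_{f}$.
  For $e \in \Ec$, the vector $w(e, i) + e f$ lies in $\Vc$, and has
  the same component in $E$ and the same $\ell$-components as
  $w(e, i)$. So it equals $w(e, i)$, and $e f = 0$. As $\Ec$ spans $E$,
  we get $f = 0$.

  \eqref{item:norm} A non-abelian simple subgroup of $\Lambda$ of order
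  greater than $\Size{\Sigma}$ lies in $A$, and hence in $A'$. The
  groups $\Alt(m_{\ell})$ are such subgroups, and they generate $A'$.
  Thus $A'$ is characteristic in $\Lambda$, and by
  Lemma~\ref{lemma:normalizes} we may again assume $\beta = \beta_{f}$.

  For $\sigma \in \Sigma$, the group $\Lambda$ contains
  \begin{equation*}
    \beta_{f}^{-1} \sigma \beta_{f} \sigma^{-1} = \beta_{f'},
    \qquad
    \text{where $f' = \sigma f \sigma^{-1} - f$}.
  \end{equation*}
  This element is trivial on $D$, so it lies in $A$. It centralizes
  $A$, so it is trivial, and $f' = 0$. Therefore
  $f \in \Hom_{\Sigma}(E, D)$, and $f = 0$ by~\eqref{eq:ED}.
\end{proof}

\section{Computing $T(G)$}
\label{sec:computing}

We keep the notation of Section~\ref{sec:rigid}. We are going to define
a map $b : V \times V \to W$, for which $\Nc/\Gamma \cong Q$ and
$\Df \cong M$. It is an orthogonal sum of small pieces, so that $G(b)$
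is a central product; see~\cite{Wilson} for the general theory of such
decompositions.

\subsection{A group of order $p^{7}$}

Let $U$ be the algebra of $2 \times 2$ matrices over $\F$, and write
$\bar{u} = \tr(u) - u$. Then $\overline{uv} = \bar{v} \bar{u}$ and
$\bar{u} u = \det(u)$. Define
\begin{equation*}
  b_{0}(u, v) = \bar{u} v - \bar{v} u \in Y,
  \qquad
  \Delta_{0}(u, v) = \bar{u} v + \bar{v} u \in \F.
\end{equation*}
The map $b_{0}$ is alternating, and $\Delta_{0}$ is symmetric. The group
$G(b_{0})$ is the analogue over $\F$ of the quaternionic Heisenberg
group.

The subgroup $J = P \times Z$ of $\Sigma$ acts faithfully on $Y$, with
$Z$ acting by scalar multiplication. Let $\epsilon : J \to Z = \F^{*}$
be the projection. Let $\widehat{J} \le \GL(U)$ be the group of the
maps $\alpha : u \mapsto g u h$, for $g, h \in \GL(2, p)$, and let
$j_{\alpha} \in J$ be the element acting on $Y$ as
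$y \mapsto \det(gh) \, h^{-1} y h$. Since
$\overline{g u h} \, g v h = \det(gh) \, h^{-1} \bar{u} v h$, we have
\begin{equation}\label{eq:block}
  b_{0}(u \alpha, v \alpha) = b_{0}(u, v) j_{\alpha},
  \qquad
  \Delta_{0}(u \alpha, v \alpha) = \epsilon(j_{\alpha}) \Delta_{0}(u, v).
\end{equation}
The map $\alpha \mapsto j_{\alpha}$ is a homomorphism onto $J$. Its
kernel is the group $K_{0}$ of left multiplications by $\SL(2, p)$. As a
$K_{0}$-module, $U$ is the sum of two copies of a two-dimensional
module, which is absolutely irreducible and self-dual.

\begin{lemma}\label{lemma:block}
  The following hold.
  \begin{enumerate}
  \item\label{item:rank} The space $b_{0}(u, U)$ has dimension $3$ if
    $u$ is invertible, and dimension $2$ if $u$ has rank one.
  \item\label{item:isom} If $\alpha \in \GL(U)$ satisfies
    $b_{0}(u \alpha, v \alpha) = b_{0}(u, v)$ for all $u, v$, then
    $\alpha \in K_{0}$.
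  \item\label{item:normK} The normalizer of $K_{0}$ in $\GL(U)$ is
    $\widehat{J}$.
  \item\label{item:forms} The $K_{0}$-invariant symmetric bilinear
    forms on $U$ are the multiples of $\Delta_{0}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{item:rank} The space $b_{0}(u, U)$ is the image of $\bar{u} U$
  under the map $x \mapsto x - \bar{x}$, whose kernel consists of the
  scalars. If $u$ is invertible, then $\bar{u} U = U$. If $u$ has rank
  one, then $\bar{u} U$ has dimension two, and consists of singular
  matrices.

  \eqref{item:isom} The matrix $a = 1 \alpha$ is invertible,
  by~\eqref{item:rank}. Write $v' = \bar{a} \cdot (v \alpha)$. From
  $b_{0}(a, v \alpha) = b_{0}(1, v)$ we get $v' = v + \lambda(v)$, for a
  linear function $\lambda : U \to \F$. Also
  $b_{0}(u', v') = \det(a) \, b_{0}(u, v)$. For $u, v \in Y$ this reads
  \begin{equation*}
    (\det(a) - 1)(v u - u v) = 2 \lambda(u) v - 2 \lambda(v) u.
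  \end{equation*}
  Taking for $u, v$ the two off-diagonal matrix units, we find
  $\det(a) = 1$. Then the equation gives $\lambda(Y) = 0$, while
  $\lambda(1) = \det(a) - 1 = 0$. Hence $v \alpha = a v$ for all $v$.

  \eqref{item:normK} The group $K_{0}$ spans the algebra of all left
  multiplications. The automorphisms of this algebra are inner, and its
  centralizer is the algebra of right multiplications.

  \eqref{item:forms} The invariant bilinear forms make up a space of
  dimension four, so they are the forms $\lambda(\bar{u} v)$, for
  $\lambda : U \to \F$ linear. Such a form is symmetric if and only if
  $\lambda(Y) = 0$.
\end{proof}

\subsection{The central product}

For $\sigma \in \Sigma$ and $i \in I$, consider the injective linear
map
\begin{equation*}
  \phi_{\sigma, i} : Y \to W,
  \qquad
  y \mapsto w((y \otimes x_{0}) \sigma, i).
\end{equation*}
These maps are pairwise distinct, because only the identity of $\Sigma$
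fixes $Y \otimes x_{0}$ elementwise. Let $\Phi$ be the set of all of
them. By composition, $J$ acts on $\Phi$ on the left and $\Lambda$ acts
on the right:
\begin{equation}\label{eq:Phi}
  j \phi_{\sigma, i} = \phi_{j \sigma, i},
  \qquad
  \phi_{\sigma, i} \sigma' = \phi_{\sigma \sigma', i \sigma'},
  \qquad
  \phi_{\sigma, i} g = \phi_{\sigma, i g},
\end{equation}
for $j \in J$, $\sigma' \in \Sigma$ and $g \in A$. The action of $J$ is
free. The action of $\Lambda$ is transitive, and the stabilizer of
$\phi_{1, \one}$ is $B$.

Choose representatives $\phi_{\omega}$, for $\omega \in \Omega$, of the
$J$-orbits on $\Phi$. Their images $W_{\omega}$ are the subspaces
$w(Y_{q}, i)$, each occurring once. Any two of them intersect
trivially, and their union is $\Vc \cup \Set{0}$. Let $U_{\omega}$ be a
copy of $U$, and define
\begin{equation*}
  V = \bigoplus_{\omega \in \Omega} U_{\omega},
  \qquad
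  b(u, v) = \sum_{\omega \in \Omega} b_{0}(u_{\omega}, v_{\omega}) \phi_{\omega}.
\end{equation*}
Since $\Vc$ spans $W$, Lemma~\ref{lemma:block}\eqref{item:rank} shows
that $b$ satisfies the assumptions of Section~\ref{sec:linear}. Let
$\Gamma$, $\Nc$ and $\Df$ be as defined there.

Consider the subgroups $K = K_{0}^{\Omega}$ and
$\Kc = \widehat{J} \wr \Sym(\Omega)$ of $\GL(V)$. The $U_{\omega}$ are
the homogeneous components of the $K$-module $V$. So by
Lemma~\ref{lemma:block}\eqref{item:normK}, $\Kc$ is the normalizer of
$K$ in $\GL(V)$.

Suppose that $\alpha \in \Kc$ maps each $U_{\omega}$ to $U_{\omega'}$
by means of $\alpha_{\omega} \in \widehat{J}$. Define a permutation
$\tilde{\alpha}$ of $\Phi$ by
\begin{equation*}
  (j \phi_{\omega}) \tilde{\alpha} = j \, j_{\alpha_{\omega}} \phi_{\omega'}
  \qquad
  \text{for $j \in J$}.
\end{equation*}
Then $\alpha \mapsto \tilde{\alpha}$ is a homomorphism, with kernel
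$K$, from $\Kc$ onto the group of all permutations of $\Phi$ that
commute with $J$. By~\eqref{eq:block},
\begin{equation}\label{eq:tilde}
  b(u \alpha, v \alpha) = b_{0}(u, v) (\phi_{\omega} \tilde{\alpha})
  \qquad
  \text{for $u, v \in U_{\omega}$}.
\end{equation}

\begin{lemma}\label{lemma:Gamma}
  The group $\Gamma$ consists of the pairs
  $(\alpha, \beta) \in \Kc \times \Lambda$ such that $\tilde{\alpha}$
  is the permutation of $\Phi$ induced by $\beta$.

  In particular, $\Gamma$ projects onto $\Lambda$, with kernel $K$.
\end{lemma}

\begin{proof}
  These pairs lie in $\Gamma$, by~\eqref{eq:tilde}. Every
  $\beta \in \Lambda$ occurs in such a pair, as it commutes with $J$ on
  $\Phi$.

  Conversely, let $(\alpha, \beta) \in \Gamma$. The space $b(v, V)$ is
  the sum of the spaces $b_{0}(v_{\omega}, U) \phi_{\omega}$. By
  Lemma~\ref{lemma:block}\eqref{item:rank}, it has dimension at most
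  $3$ if $v$ lies in some $U_{\omega}$, and at least $4$ otherwise.
  Hence $\alpha$ preserves the union of the $U_{\omega}$, and so
  permutes them. Then $\beta$ permutes the $W_{\omega}$, and
  $\beta \in \Lambda$ by
  Proposition~\ref{prop:rigid}\eqref{item:stab}.

  Multiplying by one of the pairs found above, we may assume
  $\beta = 1$. As the $W_{\omega}$ are distinct, $\alpha$ now preserves
  each $U_{\omega}$, and $\alpha \in K$ by
  Lemma~\ref{lemma:block}\eqref{item:isom}.
\end{proof}

For $\xi \in \Sigma$, let $\mu_{\xi}$ be the permutation
$\phi_{\sigma, i} \mapsto \phi_{\xi^{-1} \sigma, i}$ of $\Phi$. The map
$\xi \mapsto \mu_{\xi}$ is an injective homomorphism.

\begin{lemma}\label{lemma:Q}
  There is an isomorphism $Q \cong \Nc / \Gamma$, which takes $q$ to
  the coset of $(\alpha, 1)$, for any $\alpha \in \Kc$ with
  $\tilde{\alpha} = \mu_{q}$.
\end{lemma}

\begin{proof}
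  If $(\alpha, \beta) \in \Nc$, then $\beta$ normalizes $\Lambda$, so
  $\beta \in \Lambda$ by
  Proposition~\ref{prop:rigid}\eqref{item:norm}. Thus
  $\Nc = \Nc_{1} \Gamma$, where $\Nc_{1}$ consists of the elements of
  $\Nc$ of the form $(\alpha, 1)$, and
  $\Nc/\Gamma \cong \Nc_{1} / K$.

  If $(\alpha, 1) \in \Nc_{1}$, then $\alpha$ normalizes $K$, so
  $\alpha \in \Kc$. By Lemma~\ref{lemma:Gamma}, for $\alpha \in \Kc$
  the pair $(\alpha, 1)$ normalizes $\Gamma$ if and only if
  $\tilde{\alpha}$ commutes with $\Lambda$ on $\Phi$. Hence
  $\alpha \mapsto \tilde{\alpha}$ identifies $\Nc_{1}/K$ with the group
  of the permutations of $\Phi$ that commute with both $\Lambda$ and
  $J$.

  By~\eqref{eq:Phi}, each $\mu_{\xi}$ commutes with $\Lambda$.
  Conversely, a permutation commuting with $\Lambda$ is determined by
  the image of $\phi_{1, \one}$. This image is fixed by $B$, so it is
  $\phi_{\xi^{-1}, \one}$ for some $\xi \in \Sigma$, and the
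  permutation is $\mu_{\xi}$. Finally, $\mu_{\xi}$ commutes with $J$ if
  and only if $\xi$ lies in $C_{\Sigma}(P \times Z) = Q$.
\end{proof}

\begin{lemma}\label{lemma:M}
  With the identification of Lemma~\ref{lemma:Q}, the $Q$-module $\Df$
  is isomorphic to $M$.
\end{lemma}

\begin{proof}
  Let $\Delta : V \times V \to W$ be a symmetric bilinear map fixed by
  $K$. The group $K$ contains the map which is $-1$ on one
  $U_{\omega}$ and $1$ on the others, so distinct summands are
  orthogonal for $\Delta$. By
  Lemma~\ref{lemma:block}\eqref{item:forms},
  \begin{equation*}
    \Delta(u, v) = \sum_{\omega} \Delta_{0}(u_{\omega}, v_{\omega}) \, w_{\omega}
  \end{equation*}
  for certain $w_{\omega} \in W$, and any choice of these vectors gives
  such a $\Delta$. Setting
  $\tilde{\Delta}(j \phi_{\omega}) = \epsilon(j) w_{\omega}$, we
  identify these maps with the functions $\tilde{\Delta} : \Phi \to W$
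  such that
  \begin{equation}\label{eq:weight}
    \tilde{\Delta}(j \phi) = \epsilon(j) \tilde{\Delta}(\phi)
    \qquad
    \text{for $j \in J$ and $\phi \in \Phi$}.
  \end{equation}
  By~\eqref{eq:block}, for $(\alpha, \beta) \in \Kc \times \GL(W)$ the
  function associated to $\Delta^{(\alpha, \beta)}$ is
  \begin{equation}\label{eq:transform}
    \phi \mapsto \tilde{\Delta}(\phi \tilde{\alpha}^{-1}) \beta.
  \end{equation}
  So by Lemma~\ref{lemma:Gamma}, $\Df$ is the space of the
  $\Lambda$-equivariant functions $\Phi \to W$ that
  satisfy~\eqref{eq:weight}.

  Evaluation at $\phi_{1, \one}$ identifies the $\Lambda$-equivariant
  functions with the vectors $w \in C_{W}(B)$. It is enough to
  check~\eqref{eq:weight} at $\phi = \phi_{1, \one}$. As
  $j \phi_{1, \one} = \phi_{1, \one} j$, the condition is
  $w j = \epsilon(j) w$ for all $j \in J$. This holds automatically for
  $j \in Z$, so it says that $P$ fixes $w$. By Lemma~\ref{lemma:fixed}
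  and~\eqref{eq:ED}, this means $w \in M$.

  By~\eqref{eq:transform}, the element $q \in Q$ replaces $w$ by
  \begin{equation*}
    \tilde{\Delta}(\phi_{1, \one} \mu_{q}^{-1})
    =
    \tilde{\Delta}(\phi_{q, \one})
    =
    \tilde{\Delta}(\phi_{1, \one} q)
    =
    w q.
    \qedhere
  \end{equation*}
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
  Let $p$ be an odd prime, and let $T$ be a finite group.

  The following are equivalent.
  \begin{enumerate}
  \item\label{item:occurs} $T \cong T(G)$ for a finite $p$-group $G$ of
    class two and exponent $p$.
  \item\label{item:pair} $T \cong M \rtimes Q$ for an admissible pair
    $(Q, M)$.
  \item\label{item:intrinsic} $T$ has an elementary abelian normal
    $p$-subgroup $M$, possibly trivial, and an element $z$ of order
    $p-1$, such that $zM$ is central in $T/M$, and for some primitive
    root $d$ modulo $p$ one has $x^{z} = x^{d}$ for all $x \in M$.
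  \end{enumerate}
  When these conditions hold, there are special $p$-groups $G$ of
  exponent $p$, with arbitrarily many generators, such that
  $T(G \times C) \cong T$ for every finite abelian $p$-group $C$.
\end{theorem}

\begin{proof}
  Corollary~\ref{cor:necessary} shows that~\eqref{item:occurs}
  implies~\eqref{item:pair}.

  Assume~\eqref{item:pair}, and let $b$ be the map constructed above
  from $(Q, M)$. Since $\Lambda$ contains the scalar $-1$, the group
  $\Gamma$ fixes no non-zero vector of $W$. By
  Proposition~\ref{prop:linear} and Lemmas~\ref{lemma:Q}
  and~\ref{lemma:M},
  \begin{equation*}
    T(G(b) \times C) \cong \Df \rtimes (\Nc/\Gamma) \cong M \rtimes Q
  \end{equation*}
  for every $C$. The minimal number of generators of $G(b)$ is
  $\dim(V) = 4 \Size{Q : Z} \Size{I}$, and $m$ can be taken as large as
  we please. This proves~\eqref{item:occurs} and the last statement.

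  To get~\eqref{item:intrinsic} from~\eqref{item:pair}, let $z$ be a
  generator of $Z$. Conversely, assume~\eqref{item:intrinsic}. Then
  $C_{M}(z) = 1$, so the conjugates of $z$ under $M$ fill the coset
  $zM$. This coset contains all the conjugates of $z$ in $T$, so
  $T = M \rtimes C_{T}(z)$. Identifying $z$ with $d$, we obtain an
  admissible pair $(C_{T}(z), M)$.
\end{proof}

\section{Examples and consequences}
\label{sec:examples}

\subsection{Groups that occur}

Taking $M = 0$ in Theorem~\ref{thm:main}, we get

\begin{corollary}\label{cor:examples}
  Let $p$ be an odd prime.

  Every finite group with a central element of order $p-1$ is
  isomorphic to $T(G)$, for infinitely many special $p$-groups $G$ of
  exponent $p$. In particular:
  \begin{enumerate}
  \item for every finite group $H$, there is such a $G$ with
    $T(G) \cong H \times \F^{*}$;
  \item every finite group with a centre of even order is isomorphic to
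    $T(G)$, for a special $3$-group $G$ of exponent $3$.
  \end{enumerate}
\end{corollary}

Thus all nilpotent groups of even order occur, as do the perfect groups
$\SL(2, q)$, for $q \ge 5$ an odd prime power. Taking for $M$ the
natural module of $Q = \GL(n, p)$, we get $\AGL(n, p)$ for every $n$.
For $n = 1$ this is the group found in~\cite[Section~4]{class2}.

\begin{remark}
  Let $T = \F^{*}$ in Theorem~\ref{thm:main}, and let $C$ be cyclic of
  order $p^{k}$. For every odd prime $p$ and every $k \ge 1$, we obtain
  $p$-groups of class two, exponent $p^{k}$ and unbounded rank, with
  $T(G)$ of the least possible order $p-1$. This should be compared
  with~\cite{smallII}, where $k = 2$ and $p \ge 7$. The groups
  of~\cite{smallII} are special, however, and ours are not when
  $k > 1$. Ours are also very large, and we make no claim about the
  smallest $G$ with a given $T(G)$.
\end{remark}

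\subsection{Arbitrary exponent and arbitrary class}

\begin{theorem}\label{thm:quotient}
  Let $p$ be an odd prime, and let $H$ be a finite group.

  The following are equivalent.
  \begin{enumerate}
  \item\label{item:q1} $H \cong T(G)/O_{p}(T(G))$ for a finite
    $p$-group $G$ of class two.
  \item\label{item:q2} $O_{p}(H) = 1$, and the centre of $H$ has an
    element of order $p-1$.
  \end{enumerate}
  For $p = 3$, the equivalence still holds if in~\eqref{item:q1} we
  allow $G$ to be any non-abelian finite $3$-group.
\end{theorem}

\begin{proof}
  If~\eqref{item:q2} holds, then $H \cong T(G)$ for a suitable $G$ of
  class two, by Corollary~\ref{cor:examples}, and~\eqref{item:q1}
  follows.

  If~\eqref{item:q1} holds, then $O_{p}(H) = 1$. By
  Proposition~\ref{prop:powers}, some power map has order $p-1$ in
  $T(G)$. Its image in $H$ has the same order, and is central by
  Proposition~\ref{prop:central}. For $p = 3$ and $G$ any non-abelian
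  $3$-group, the same argument applies to inversion.
\end{proof}

The argument with inversion works for every odd prime. Together with
Corollary~\ref{cor:examples}, it gives

\begin{corollary}
  Let $T$ be a finite group with no non-trivial normal subgroup of odd
  order.

  Then $T \cong T(G)$ for some non-abelian group $G$ of odd prime power
  order if and only if the centre of $T$ has even order.
\end{corollary}

For instance, no non-abelian simple group, and no $\Sym(n)$ with
$n \ge 4$, arises in this way. So the factor $\F^{*}$ cannot be dropped
from Corollary~\ref{cor:examples}, even if the class and the exponent
of $G$ are left unrestricted.

\begin{thebibliography}{CDV18}

\bibitem[Bae38]{Baer}
R.~Baer, \emph{Groups with abelian central quotient group}, Trans.
Amer. Math. Soc. \textbf{44} (1938), 357--386.

\bibitem[Car18]{class2}
A.~Caranti, \emph{Multiple holomorphs of finite $p$-groups of class
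two}, J. Algebra \textbf{516} (2018), 352--372.

\bibitem[Car26]{smallII}
A.~Caranti, \emph{Finite $p$-groups of class two with a small multiple
holomorph II}, arXiv:2611.35883 (2026).

\bibitem[CDV18]{perfect}
A.~Caranti and F.~Dalla Volta, \emph{Groups that have the same
holomorph as a finite perfect group}, J. Algebra \textbf{507} (2018),
81--102.

\bibitem[CT23]{large}
A.~Caranti and C.~Tsang, \emph{Finite $p$-groups of class two with a
large multiple holomorph}, J. Algebra (2023), arXiv:2205.15205.

\bibitem[CT24]{small}
A.~Caranti and C.~Tsang, \emph{Finite $p$-groups of class two with a
small multiple holomorph}, J. Group Theory (2024), arXiv:2303.10638.

\bibitem[ET24]{ET}
A.~Entin and C.~Tsang, \emph{Normalizer quotients of symmetric groups
and inner holomorphs}, arXiv:2408.07133 (2024).

\bibitem[Fru39]{Frucht}
R.~Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter
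Gruppe}, Compositio Math. \textbf{6} (1939), 239--250.

\bibitem[HL74]{HL}
H.~Heineken and H.~Liebeck, \emph{The occurrence of finite groups in
the automorphism group of nilpotent groups of class $2$}, Arch. Math.
(Basel) \textbf{25} (1974), 8--16.

\bibitem[Isa08]{Isaacs}
I.~M. Isaacs, \emph{Finite group theory}, Graduate Studies in
Mathematics, vol.~92, American Mathematical Society, Providence, RI,
2008.

\bibitem[Koh15]{Kohl}
T.~Kohl, \emph{Multiple holomorphs of dihedral and quaternionic
groups}, Comm. Algebra \textbf{43} (2015), 4290--4304.

\bibitem[Mil08]{Miller}
G.~A. Miller, \emph{On the multiple holomorphs of a group}, Math. Ann.
\textbf{66} (1908), 133--142.

\bibitem[Mil51]{Mills}
W.~H. Mills, \emph{Multiple holomorphs of finitely generated abelian
groups}, Trans. Amer. Math. Soc. \textbf{71} (1951), 379--392.

\bibitem[Tsa20]{squarefree}
C.~Tsang, \emph{On the multiple holomorph of groups of squarefree or
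odd prime power order}, J. Algebra (2020), arXiv:1906.08513.

\bibitem[Wil09]{Wilson}
J.~B. Wilson, \emph{Decomposing $p$-groups via Jordan algebras},
J. Algebra \textbf{322} (2009), 2642--2679.

\end{thebibliography}

\end{document}
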